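\documentclass[a4paper,11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Automorphism groups of arbitrary circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\dn{{\downarrow}}
\def\up{{\uparrow}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\sgg}[1]{\langle\!\langle {#1}\rangle\!\rangle}

\begin{document}

\begin{abstract}
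Klin and Kov\'acs showed that the automorphism groups of rational circulant graphs are generalized wreath products of symmetric groups. We remove the rationality hypothesis. For every $n$, the automorphism groups of circulant graphs of order $n$ are listed, without recursion and without repetition, by triples consisting of a weighted poset, a family of chains in it, and a group of multipliers. We give the elements and the order of each group, and show how to read the triple from the connection set. We also prove that every Schur ring over a cyclic group is generated by one subset. Hence every $2$-closed group with a regular cyclic subgroup is the automorphism group of a single uncoloured circulant digraph.
\end{abstract}

\maketitle

\section{Introduction}

For $S\subseteq\Z_n$, the circulant graph $\cay(\Z_n,S)$ has vertex set $\Z_n$ and arcs $(x,x+s)$, $s\in S$. Thus our graphs are directed, and the undirected ones are those with $S=-S$. The automorphism groups of circulant graphs have been described under restrictions on $n$, such as prime power or square-free order (see \cite{Als73,KliP81,DobM05} and the survey \cite{Mor}), and under restrictions on $S$ \cite{ABDKM18}. Klin and Kov\'acs \cite{KliK} found the exact list of groups for the graphs with rational spectrum. In general one has a recursive structure theory \cite{EvdP02,EvdP12,EvdP16} and a polynomial time algorithm \cite{Pon06}. In this paper we give the exact list with no restriction on $n$ or $S$.

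We need some notation. A \emph{weighted poset of degree $n$} is a finite poset $(P,\preceq)$ with integer weights $n_i\ge2$, $i\in P$, whose product is $n$, such that incomparable nodes have coprime weights. For $J\subseteq P$ let $n_J=\prod_{j\in J}n_j$, and let $\dn J$ and $\up J$ be the sets of nodes which are $\preceq$, respectively $\succeq$, some node of $J$. For an \emph{ideal} $D=\dn D$ let $H_D$ be the subgroup of $\Z_n$ of order $n_D$. Denote by $W(P)$ the group of all permutations of $\Z_n$ which preserve the partition into $H_D$-cosets for every ideal $D$. It is the generalized wreath product of the symmetric groups $S_{n_i}$ over $P$. The main theorem of \cite{KliK} says that these are the automorphism groups of rational circulant graphs.

The remaining groups will be cut out of $W(P)$ by linearity conditions. A set $J\subseteq P$ is \emph{convex} if $J=\dn J\cap\up J$. A \emph{segment} is a nonempty convex set whose nodes all have the same prime weight; it is necessarily a chain. We call $f\in W(P)$ \emph{affine} on a segment $C$ if for every $x\in\Z_n$ there is a unit $\partial_Cf(x)\in\Z_{n_C}^*$, the \emph{slope} at $x$, such that
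$$ f(x+y)-f(x)\equiv\partial_Cf(x)\,y \pmod{H_{(\dn C)\setminus C}}\quad\text{for all }y\in H_{\dn C}.$$
Let $\C$ be a set of segments, none of which contains another. Its group of \emph{multipliers} is
$$\Lambda=\Big\{(m_C)\in\prod_{C\in\C}\Z_{n_C}^*\ \Big|\ m_C\equiv m_{C'}\!\!\pmod{n_{C\cap C'}}\text{ for all }C,C'\in\C\Big\}.$$
Write $\partial f(x)=(\partial_Cf(x))_{C\in\C}$. For a subgroup $M\le\Lambda$ define
$$G(P,\C,M)=\{f\in W(P)\mid f\text{ is affine on all }C\in\C,\ \partial f(x)\in M\text{ for all }x\in\Z_n\}.$$

Two conditions will be imposed on $M$. A node or a segment is \emph{linear} if it lies in a member of $\C$, and the other nodes are \emph{free}. A multiplier $m$ has a well-defined reduction $m_B\in\Z_{n_B}^*$ for every linear segment $B$. Write $i\ll j$ if $i\prec j$ and no member of $\C$ contains both $i$ and $j$. For an ideal $D$, let $T(D)$ be the set of linear nodes $i\in D$ such that $i\ll j$ for no $j\in D$. The nodes of $T(D)$ of any given weight, if there are any, form a linear segment (Lemma~\ref{lem:top}). The reductions to these segments and the Chinese remainder theorem give a homomorphism $\pi_D\colon\Lambda\to\Z^*_{n_{T(D)}}$. Finally, for $C\in\C$ with nodes of weight $p$, let
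$$K_C=\{m\in\Lambda\mid m_C\equiv1\!\!\pmod{n_C/p},\ m_{C'}=1\text{ for all }C'\in\C\setminus\{C\}\}.$$
The triple $(P,\C,M)$ is \emph{admissible} if
\begin{enumerate}[({M}1)]
\item every $m\in\Lambda$ with $\pi_D(m)\in\pi_D(M)$ for all ideals $D$ belongs to $M$;
\item $K_C\not\le M$ for every $C\in\C$.
\end{enumerate}

\begin{thm}\label{thm:main}
For $n\ge2$ and $G\le\sym(\Z_n)$, the three conditions below are equivalent.
\begin{enumerate}[(i)]
\item $G=\aut(\cay(\Z_n,S))$ for some $S\subseteq\Z_n\setminus\{0\}$.
\item $G$ is $2$-closed and contains the translations of $\Z_n$.
\item $G=G(P,\C,M)$ for an admissible triple $(P,\C,M)$ of degree $n$.
\end{enumerate}
The triple in (iii) is unique up to isomorphism. A graph as in (i) is undirected if and only if $-1\in M$, and it is rational if and only if $\C=\emptyset$.
\end{thm}

The case $\C=\emptyset$ is the theorem of Klin and Kov\'acs. The implication (ii)$\Rightarrow$(i) was proved by Xu \cite{Xu15} when the translations form a normal subgroup of $G$.

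Theorem~\ref{thm:read} below finds the triple directly from $S$, and Proposition~\ref{prop:factor} lists the elements of the group. To state its order, put
\begin{gather*}
A(J)=(\up J)\setminus J,\qquad w_i=\prod_{j\,:\,i\ll j}n_j,\\
M_J=\{m\in M\mid m_B=1\text{ for every linear segment }B\text{ with }J\not\subseteq A(B)\}.
\end{gather*}

\begin{thm}\label{thm:order}
For every $M\le\Lambda$,
$$|G(P,\C,M)|=\prod_{i\ \mathrm{free}}(n_i!)^{w_i}\cdot\prod_{i\ \mathrm{linear}}n_i^{\,w_i}\cdot\prod_{J\subseteq P}|M_J|^{\prod_{j\in J}(n_j-1)}.$$
\end{thm}

\begin{exm}
Let $n=12$. By (M2), a single node of weight $2$ is never a member of $\C$. The poset with one node gives one group, and so does each of the two chains with weights $2,6$. Each of the three posets with weights $3,4$ gives two groups, according as the node of weight $3$ is free or linear.

The other six posets have nodes $a\prec b$ of weight $2$ and a node $c$ of weight $3$. If $a\prec c\prec b$, then $\{a,b\}$ is not convex and we get two groups. In the other five posets $\C$ can be any subset of $\{\{a,b\},\{c\}\}$, with $M=1$. The only further subgroup allowed by (M2) is $\{\pm1\}\le\Z_4^*\times\Z_3^*$, and it satisfies (M1) only when $c$ is isolated. The total is $1+2+6+2+20+1=32$ groups, of which $12$ belong to rational graphs. This agrees with the number of Schur rings over $\Z_{12}$ \cite{Mis21}, all of which come from permutation groups \cite{EKP13}. \qed
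\end{exm}

\begin{exm}
Let $n=36$, and take the poset of the running example of \cite{KliK}: the nodes $1,2,3,4$ have weights $3,2,3,2$, and $1\prec3$, $2\prec3$, $2\prec4$. For $\C=\emptyset$ the order is $(3!)^3\cdot(2!)^6\cdot3!\cdot2!=2^{11}\cdot3^4$. Now let $\C=\{\{1\},\{2,4\}\}$ and $M=\{\pm1\}\le\Z_3^*\times\Z_4^*$. Condition (M2) is clear, and (M1) holds because $\pi_{\{1,2,4\}}$ is injective. Here $M_J=M$ for $J\subseteq\{3\}$ and $M_J=1$ otherwise. So we obtain the group of an undirected circulant graph, and its order is $3!\cdot(3^3\cdot2^3\cdot2)\cdot(2\cdot2^2)=2^8\cdot3^4$. \qed
\end{exm}

As in \cite{KliP81,KliK}, we work with Schur rings (S-rings). The main external tool is the description of S-rings with trivial radical by Evdokimov and Ponomarenko, which builds on the work of Leung and Man. We apply it to one basic set at a time, and so avoid decomposing the whole S-ring recursively. Our multipliers adapt those of Muzychuk \cite{Muz04} and of Evdokimov and Ponomarenko \cite{EvdP16}.

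Section~2 fixes notation and states the results we quote. In Section~3 we prove that an S-ring over $\Z_n$ is generated by one subset. Sections~4 and~5 study the groups $G(P,\C,M)$ and prove Theorem~\ref{thm:order}. Section~6 matches these groups with S-rings, Section~7 recovers the triple from the graph, and Section~8 completes the proof of Theorem~\ref{thm:main}. Some by-products appear in Section~9, and Section~10 compares the results with earlier work.

\section{Preliminaries}

\subsection{Permutation groups.}
Permutations act on the left. For $f\in\sym(\Z_n)$ and $x\in\Z_n$ put
$$f_x(y)=f(x+y)-f(x).$$
If a group $G$ contains $f$ and the translations, then $f_x$ lies in the stabilizer $G_0$. The \emph{$2$-closure} $G^{(2)}$ is the largest group with the same orbits on ordered pairs as $G$, and $G$ is \emph{$2$-closed} if $G=G^{(2)}$.

\subsection{Schur rings.}
For the facts in this paragraph and the next see \cite{Wie64,EvdP12,KliK}. An \emph{S-ring} $\A$ over a finite abelian group $H$ is a subalgebra of $\Q H$ spanned by the formal sums of the classes of a partition of $H$, where $\{0\}$ is a class and the negative of a class is a class. The classes are the \emph{basic sets}, their number is the \emph{rank}, and their unions are the \emph{$\A$-sets}. The subgroups which are $\A$-sets, called \emph{$\A$-subgroups}, form a sublattice of the subgroup lattice. For a basic set $X$, both $\sg X$ and $\rad X=\{h\mid X+h=X\}$ are $\A$-subgroups. If $V=U/L$ is a quotient of $\A$-subgroups, then the images of the basic sets inside $U$ are the basic sets of an S-ring $\A_V$ over $V$.

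The group $\aut(\A)$ consists of all $f\in\sym(H)$ with $f_x(X)=X$ for all $x$ and all basic sets $X$. It is $2$-closed, it preserves the coset partition of every $\A$-subgroup, and $\aut(\A)_0$ induces automorphisms of every $\A_V$. If $G$ contains the translations, then the orbits of $G_0$ are the basic sets of an S-ring, the \emph{transitivity module} of $G$, whose automorphism group is $G^{(2)}$. For the smallest S-ring $\sgg S$ in which $S$ is a union of basic sets, we have
\begin{equation}\label{eq:W}
\aut(\cay(\Z_n,S))=\aut(\sgg S).
\end{equation}

The sets $uX$, $u\in\Z_n^*$, are the \emph{conjugates} of $X\subseteq\Z_n$.

\begin{thm}\label{thm:SM}
Let $\A$ be an S-ring over $\Z_n$.
\begin{enumerate}[(i)]
\item The conjugates of a basic set are basic sets.
\item Two elements lie in conjugate basic sets if and only if the smallest $\A$-subgroups containing them coincide.
\end{enumerate}
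\end{thm}

Part (i) is Schur's theorem \cite[Theorem 23.9]{Wie64}. Part (ii) is Muzychuk's description of the basic sets of a rational S-ring (\cite{Muz93}, see also \cite[Section 5]{KliK}), applied to the ring of $\Z_n^*$-invariant elements of $\A$.

The next theorem comes from \cite{EvdP02}; see \cite[Theorems 4.1(2) and 4.2(1)]{EvdP12}. An S-ring is \emph{normal} if the translations form a normal subgroup of its automorphism group. Over a cyclic group this means that its automorphisms fixing $0$ are multiplications by units.

\begin{thm}\label{thm:EP}
Let $\A$ be an S-ring over a cyclic group $V$, and suppose that $\rad X=0$ for a basic set $X$ containing a generator of $V$. Then $V=E\oplus F_1\oplus\dots\oplus F_s$ and $\A=\A_E\otimes\A_{F_1}\otimes\dots\otimes\A_{F_s}$, where $s\ge0$, each $\A_{F_t}$ has rank $2$, and $\A_E$ is normal. The basic sets of $\A_E$ are the orbits of a subgroup of $\aut(E)$.
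\end{thm}

Here $E=0$ is allowed, and the basic sets of the tensor product are the sums of basic sets of the factors.

\subsection{Weighted posets.}
The following is a weighted form of Birkhoff's theorem on distributive lattices (cf.\ \cite[Section 10]{KliK}).

\begin{lem}\label{lem:birk}
For a weighted poset of degree $n$, the map $D\mapsto H_D$ is injective, and $H_{D\cup D'}=H_D+H_{D'}$, $H_{D\cap D'}=H_D\cap H_{D'}$. Every sublattice of the subgroup lattice of $\Z_n$ which contains $0$ and $\Z_n$ arises in this way.
\end{lem}

\begin{proof}
For a prime $p$, the nodes with $p\mid n_i$ form a chain, and an ideal meets this chain in an initial part. This gives the first assertion.

A sublattice is distributive, so it is the image of the lattice of ideals of a poset under an isomorphism $D\mapsto H(D)$. Put $n_i=|H(\dn i):H((\dn i)\setminus\{i\})|$. If $D$ and $D\cup\{i\}$ are distinct ideals, then $|H(D\cup\{i\}):H(D)|=n_i$ by the second isomorphism theorem. Hence $|H(D)|=n_D$. If $i,j$ are incomparable and $D=\dn\{i,j\}$, then the cyclic group $H(D)/H(D\setminus\{i,j\})$ is a direct sum of groups of orders $n_i$ and $n_j$. So these orders are coprime.
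\end{proof}

The \emph{poset of an S-ring} $\A$ over $\Z_n$ is the weighted poset of its lattice of $\A$-subgroups.

\subsection{Digits and generalized wreath products.}
For each prime $p\mid n$, with $p^e$ the exact power dividing $n$, write
$$x\bmod p^e=\sum_{k=0}^{e-1}x_{(p,k)}p^k,\qquad 0\le x_{(p,k)}<p.$$
We call $a=(p,k)$ a \emph{position} and $x_a$ a \emph{digit} of $x\in\Z_n$. Let $\eps_a$ be the element with digit $1$ at $a$ and $0$ elsewhere, so that $x=\sum_ax_a\eps_a$.

Given a weighted poset $P$, go down the chain of nodes with $p\mid n_i$, starting at the top. Hand out the positions $(p,0),(p,1),\dots$ in this order, giving node $i$ as many as the exponent of $p$ in $n_i$. Let $\nu(a)$ be the node which receives $a$. A segment then occupies consecutive positions, one for each node. The \emph{coordinate} $x_i$ is the tuple of digits of $x$ belonging to $i$. It ranges over a set $\Omega_i$ of size $n_i$, and we write $x_J=(x_j)_{j\in J}$. By construction, for every ideal $D$,
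\begin{equation}\label{eq:coord}
x-y\in H_D\iff x_i=y_i\text{ for all }i\notin D.
\end{equation}
Therefore, by \cite[Theorem A]{BPRS83}, $W(P)$ consists of the maps $f$ of the form
\begin{equation}\label{eq:gwp}
f(x)_i=\sigma_{i,x}(x_i),\quad\text{where }\sigma_{i,x}\in\sym(\Omega_i)\text{ depends only on the }x_j\text{ with }j\succ i.
\end{equation}

Let $\wh H_D$ be the set of elements of $H_D$ which lie in no $H_{D'}$ with $D'\subsetneq D$. These are the $y\in H_D$ with $y_j\ne0$ for all maximal nodes $j$ of $D$. The sets $\wh H_D$ partition $\Z_n$, and each is invariant under $W(P)_0$.

\section{Properties of S-rings over cyclic groups}

Our goal in this section is to generate an arbitrary S-ring over $\Z_n$ by one subset. We first put Theorem~\ref{thm:EP} in the form in which it will be used. Write $F^\#=F\setminus\{0\}$, and $E_p$ for the Sylow $p$-subgroup of $E$.

\begin{lem}\label{lem:std}
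Let $X$ be a basic set of an S-ring $\A$ over $\Z_n$. There is a decomposition
$$\sg X/\rad X=E\oplus F_1\oplus\dots\oplus F_s$$
and a set $O$ of generators of $E$ such that $X$ is the full preimage of $O+F_1^\#+\dots+F_s^\#$, and
\begin{enumerate}[(a)]
\item the preimages of the $F_t$ and of all subgroups of $E$ are $\A$-subgroups;
\item every element of $\aut(\A)_0$ acts on $E$ as multiplication by a unit;
\item for no prime $p$ dividing $|E|$ is $O$ invariant under all units $u\equiv1\pmod{|E|/p}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:SM}(ii), $X$ contains a generator of $\sg X$. Theorem~\ref{thm:EP}, applied to the S-ring over $\sg X/\rad X$, gives everything except (c). Suppose that (c) fails for $p$. If $p^2$ divides $|E|$, then $O$ is a union of cosets of the subgroup of order $p$. This is impossible, since the image of $X$ has trivial radical. So $|E_p|=p$, $E=E'\oplus E_p$ and $O=O'+E_p^\#$ with $O'\subseteq E'$. Replace $E,O$ by $E',O'$ and add $E_p$ to the $F_t$. This preserves (a) and (b), and after finitely many steps (c) holds.
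\end{proof}

We call this a \emph{standard decomposition} for $X$. Its summands have pairwise coprime orders, because their sum is cyclic.

For $d\mid n$ let $\xi_d$ be the element of order $d$ defined by $\xi_d\equiv p^{e-v}\pmod{p^e}$ for all primes $p\mid n$, where $p^e$ and $p^v$ are the exact powers of $p$ dividing $n$ and $d$. These elements do not depend on any S-ring, yet they are compatible with all of them.

\begin{lem}\label{lem:xi}
If $\xi_d$ and $\xi_{d'}$ lie in conjugate basic sets of an S-ring over $\Z_n$, then they lie in the same basic set.
\end{lem}

\begin{proof}
Let $\xi_d\in X$ and $\xi_{d'}\in uX$, and take a standard decomposition for $X$. Both elements project to generators of $E$ and to nonzero elements of every $F_t$. If $p$ divides $|E|$, then $E_p$ is a nontrivial quotient of the Sylow $p$-subgroup of $\sg X$, so the $p$-components of both elements generate that Sylow subgroup. Thus $p$ has the same exponent in $d$ and $d'$, and the two $p$-components are equal. It follows that $\xi_d$ and $\xi_{d'}$ have the same projection to $E$, whence $\xi_{d'}\in X$.
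\end{proof}

Fix an S-ring $\A$ over $\Z_n$ with poset $P$. For an ideal $D$ put $\xi_D=\xi_{n_D}$, and let $X_D$ be the basic set containing $\xi_D$. By Theorem~\ref{thm:SM}, $\wh H_D$ is the union of the conjugates of $X_D$.

\begin{lem}\label{lem:parity}
Let $S$ be an $\A$-set which contains $\xi_D$ exactly when $|D|$ is odd. Then every $H_D$ is an $\sgg S$-subgroup.
\end{lem}

\begin{proof}
Let $\B=\sgg S\subseteq\A$. The smallest $\B$-subgroup containing $H_D$ is an $\A$-subgroup, so it is $H_U$ for an ideal $U\supseteq D$. Suppose that $U\ne D$, and obtain the ideal $D'$ by adding to $D$ a minimal node of $U\setminus D$. Then $H_U$ is the smallest $\B$-subgroup containing $\xi_D$, and also the smallest one containing $\xi_{D'}$. By Theorem~\ref{thm:SM}(ii) and Lemma~\ref{lem:xi}, these two elements lie in one basic set of $\B$. But exactly one of them lies in the $\B$-set $S$, a contradiction.
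\end{proof}

\begin{thm}\label{thm:gen}
Every S-ring $\A$ over $\Z_n$ is generated by one subset of $\Z_n\setminus\{0\}$. Namely, $\A=\sgg S$ for
$$S=\bigcup_{|D|\ \mathrm{odd}}X_D\ \cup\bigcup_{|D|\ \mathrm{even}}(\wh H_D\setminus X_D).$$
\end{thm}

\begin{proof}
Clearly $0\notin S$ and $\sgg S\subseteq\A$. By Lemma~\ref{lem:parity}, every $\wh H_D$ is an $\sgg S$-set. So is $X_D$, being either $\wh H_D\cap S$ or $\wh H_D\setminus S$. By Theorem~\ref{thm:SM}(i), so are the conjugates of the $X_D$, and these are all the basic sets of $\A$.
\end{proof}

Together with \eqref{eq:W} this gives the first step toward Theorem~\ref{thm:main}.

\begin{cor}\label{cor:step1}
The following three classes of subgroups of $\sym(\Z_n)$ coincide: the groups $\aut(\cay(\Z_n,S))$ with $0\notin S$, the groups $\aut(\A)$ with $\A$ an S-ring over $\Z_n$, and the $2$-closed groups containing the translations.
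\end{cor}

\section{Segments and slopes}

In this section and the next, $P$ and $\C$ are fixed and $M$ is an arbitrary subgroup of $\Lambda$.

Let a segment $B$ be written as $U\setminus L$ with ideals $L\subseteq U$. Then $U=\dn B\cup L$ and $(\dn B)\setminus B=\dn B\cap L$. So the natural map $H_{\dn B}/H_{(\dn B)\setminus B}\to H_U/H_L$ is an isomorphism, and it commutes with $f_x$ for all $f\in W(P)$. Consequently, $f$ has slope $m$ on $B$ at $x$ if and only if
\begin{equation}\label{eq:slope}
f_x(y)\equiv my\pmod{H_L}\quad\text{for all }y\in H_U,
\end{equation}
whichever pair $U,L$ is used. The \emph{largest pair} is $U=P\setminus A(B)$, $L=P\setminus\up B$.

\begin{lem}\label{lem:slope}
Let $f,g\in W(P)$ be affine on a segment $B$.
\begin{enumerate}[(i)]
\item $f$ is affine on every segment $B'\subseteq B$, and $\partial_{B'}f(x)\equiv\partial_Bf(x)\pmod{n_{B'}}$.
\item $\partial_Bf(x)$ depends only on $x_{A(B)}$.
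\item $gf$ is affine on $B$, and $\partial_B(gf)(x)=\partial_Bg(f(x))\,\partial_Bf(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $U'=L\cup\dn B'$ and $L'=U'\setminus B'$. These are ideals with $L\subseteq L'\subseteq U'\subseteq U$, so \eqref{eq:slope} passes to $U',L'$. For (ii), use the largest pair: if $y,z\in H_U$, then $f_{x+z}(y)=f_x(z+y)-f_x(z)\equiv my\pmod{H_L}$. Part (iii) follows from $(gf)_x=g_{f(x)}f_x$.
\end{proof}

Thus $\partial f(x)\in\Lambda$ whenever $f$ is affine on all members of $\C$, and $G(P,\C,M)$ is a group. It contains the translations, whose slopes are $1$.

Since the members of $\C$ are convex, $i'\preceq i\ll j\preceq j'$ implies $i'\ll j'$. Hence for an ideal $D$ the set
$$R(D)=\{i\mid i\ll j\text{ for some }j\in D\}$$
is an ideal, and $j$ may be taken maximal in $D$. For a maximal node $j$ of $D$ put $B_j=(\dn j)\setminus R(D)$.

\begin{lem}\label{lem:top}
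If $j$ is free, then $B_j=\{j\}$. If $j$ is linear, then $B_j$ is a linear segment. The numbers $n_{B_j}$ are pairwise coprime, the sets $B_j$ partition $D\setminus R(D)$, and every $D\setminus B_j$ is an ideal. The set $T(D)$ is the union of the $B_j$ with $j$ linear.
\end{lem}

\begin{proof}
The set $B_j$ is convex and contains $j$, and each of its other nodes shares a member of $\C$ with $j$. This settles the free case. In the linear case $B_j$ is a segment, and a member of $\C$ containing its least node and $j$ contains all of it. Distinct maximal nodes have coprime weights, so the $n_{B_j}$ are coprime and the $B_j$ are disjoint. They clearly cover $D\setminus R(D)$. Hence $D\setminus B_j$ is the union of $R(D)$ and the $\dn j'$ for the other maximal nodes $j'$. The last assertion follows from the definition of $T(D)$.
\end{proof}

Let $\theta_D\colon H_D\to H_D/H_{D\setminus T(D)}$ be the natural map. The quotient is cyclic of order $n_{T(D)}$, and its maximal subgroups are the images of the $H_{D\setminus\{j\}}$ with $j$ linear and maximal in $D$. So $\theta_D(y)$ is a generator for every $y\in\wh H_D$. Let $f$ be affine on all members of $\C$. Applying \eqref{eq:slope} to the pairs $D,\,D\setminus B_j$ and intersecting the moduli, we get
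\begin{equation}\label{eq:theta}
\theta_D(f_x(y))=\pi_D(\partial f(x))\,\theta_D(y)\qquad(x\in\Z_n,\ y\in H_D).
\end{equation}

\section{The groups $G(P,\C,M)$}

We begin with the subgroup $N=G(P,\C,1)$.

\begin{lem}\label{lem:N}
For each free node $i$ choose $\sigma_{i,x}\in\sym(\Omega_i)$, and for each linear node $i$ choose $\gamma_i(x)\in\Omega_i$, in both cases depending only on the $x_j$ with $i\ll j$. There is a unique map $f\colon\Z_n\to\Z_n$ with
$$f(x)_i=\sigma_{i,x}(x_i)\quad(i\text{ free}),\qquad (f(x)-x)_i=\gamma_i(x)\quad(i\text{ linear}).$$
The maps so obtained are exactly the elements of $N$. In particular,
$$|N|=\prod_{i\ \mathrm{free}}(n_i!)^{w_i}\prod_{i\ \mathrm{linear}}n_i^{\,w_i}.$$
\end{lem}

\begin{proof}
For a linear node $i$ with position $(p,k)$ we have
$$f(x)_i\equiv x_i+(f(x)-x)_i+c\pmod p,$$
where the carry $c$ is determined by the digits of $x$ and $f(x)$ at the positions $(p,l)$, $l<k$. These belong to nodes above $i$. So the coordinates of $f(x)$ are determined successively from the top of $P$ down, and they have the form \eqref{eq:gwp}. Thus $f$ exists, is unique, and lies in $W(P)$.

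Now let $f\in W(P)$ be arbitrary, and put $g(x)=f(x)-x$. For a free node $i$ the relations $i\prec j$ and $i\ll j$ coincide, so the condition at $i$ holds by \eqref{eq:gwp}. Let $B$ be a linear segment. By \eqref{eq:coord} and \eqref{eq:slope} for the largest pair, $f$ has slope $1$ on $B$ everywhere if and only if $g(x)_{\up B}$ depends only on $x_{A(B)}$. For $g(x)_{A(B)}$ this is automatic, because $P\setminus A(B)$ is an ideal. Hence $f\in N$ if and only if, for each linear node $i$, the digit $g(x)_i$ depends only on the coordinates in $\bigcap_BA(B)$, where $B$ runs over the linear segments containing $i$. This intersection is $\{j\mid i\ll j\}$.
\end{proof}

A \emph{slope field} is a function $\mu\colon\Z_n\to\Lambda$ such that $\mu(x)_B$ depends only on $x_{A(B)}$ for every linear segment $B$. By Lemma~\ref{lem:slope}, $\partial f$ is a slope field for all $f\in G(P,\C,\Lambda)$. We show that every slope field arises in this way.

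For a linear node $i$, let $B(i)$ be the longest linear segment with greatest node $i$. For a position $a$ put $\lambda_a(x)=1$ if $\nu(a)$ is free, and otherwise let $\lambda_a(x)$ be the least positive integer representing $\mu(x)_{B(\nu(a))}$. Define
\begin{equation}\label{eq:phi}
\varphi_\mu(x)=\sum_a\lambda_a(x)\,x_a\,\eps_a.
\end{equation}
For the constant field with value $m\in\Lambda$ we write $\varphi_m$. Note that $\varphi_\mu(0)=0$.

\begin{lem}\label{lem:phi}
For every slope field $\mu$ we have $\varphi_\mu\in G(P,\C,\Lambda)$ and $\partial\varphi_\mu=\mu$.
\end{lem}

\begin{proof}
We first claim that, for positions $(p,k)$ and $(p,\beta-1)$ with $k<\beta$,
\begin{equation}\label{eq:dep}
\lambda_{(p,k)}(x)p^k\bmod p^\beta\ \text{ depends only on the $x_h$ with }h\succeq\nu(p,\beta-1),\ h\not\preceq\nu(p,k).
\end{equation}
This is trivial if $i=\nu(p,k)$ is free. Otherwise let $B$ be the part of $B(i)$ at the positions $(p,l)$ with $l<\beta$. Either $n_B=p^{\beta-k}$ or $B=B(i)$, and in both cases the residue is a function of $\mu(x)_B$, hence of $x_{A(B)}$. Every $h\in A(B)$ satisfies $h\succeq\nu(p,\beta-1)$, and $h\not\preceq i$ by the convexity of $B$. This proves \eqref{eq:dep}.

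Let $J$ be a linear segment or consist of one free node. Let $p$ be a prime dividing $n_J$, and let $(p,k)$, $\alpha\le k<\beta$, be the positions of $J$ for this prime. Suppose that $x$ and $x'$ agree on $A(J)$. Put $m=\mu(x)_J=\mu(x')_J$ in the linear case, and $m=1$ in the free case. For $k<\alpha$, the digit at $(p,k)$ and the coordinates in \eqref{eq:dep} all belong to $A(J)$. So the corresponding terms of $\varphi_\mu(x)$ and $\varphi_\mu(x')$ agree modulo $p^\beta$. For $\alpha\le k<\beta$ we have $\lambda_{(p,k)}\equiv m\pmod{p^{\beta-k}}$ at both points. In the linear case this is because the last $\beta-k$ positions of $J$ form a segment contained in both $J$ and $B(\nu(p,k))$. Therefore
\begin{equation}\label{eq:diff}
\varphi_\mu(x')-\varphi_\mu(x)\equiv m(x'-x)\pmod{p^\beta},
\end{equation}
and both sides are divisible by $p^\alpha$.

Take $J=\{i\}$, for any node $i$, and let $p$ run over the primes dividing $n_i$. Then \eqref{eq:diff} shows that, for $x,x'$ agreeing above $i$, we have $\varphi_\mu(x)_i=\varphi_\mu(x')_i$ exactly when $x_i=x'_i$. So $\varphi_\mu\in W(P)$ by \eqref{eq:gwp}. Next take $J\in\C$ with its largest pair $U,L$. The difference of the two sides of \eqref{eq:diff} lies in $H_U$ and is divisible by $p^\beta$, so it lies in $H_L$. Thus $\varphi_\mu$ has slope $\mu(x)_J$ on $J$ at $x$.
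\end{proof}

\begin{prop}\label{prop:factor}
The elements of $G(P,\C,M)$ are the products $h\varphi_\mu$, where $h\in N$ and $\mu$ is a slope field with values in $M$. Each element has only one such expression.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:slope}(iii) and~\ref{lem:phi}, an element $f\in G(P,\C,\Lambda)$ satisfies $\partial f=\mu$ if and only if $f\varphi_\mu^{-1}\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
It remains to count the slope fields with values in $M$. A function $\mu\colon\Z_n\to M$ is a slope field if and only if, for each node $j$, the coset $\mu(x)M_{\{j\}}$ does not depend on $x_j$. Let $\supp x=\{j\mid x_j\ne0\}$, and let $x|_J$ be obtained from $x$ by replacing the coordinates outside $J$ by $0$. By M\"obius inversion, the formulas
$$\mu(x)=\prod_{J\subseteq\supp x}c(x|_J),\qquad c(z)=\prod_{J\subseteq\supp z}\mu(z|_J)^{(-1)^{|\supp z|-|J|}}$$
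define a bijection $\mu\leftrightarrow c$ of the set of functions $\Z_n\to M$. They show that $\mu(x)M_{\{j\}}$ is independent of $x_j$ if and only if $c(z)\in M_{\{j\}}$ whenever $j\in\supp z$. Now $M_\emptyset=M$, and $M_J=\bigcap_{j\in J}M_{\{j\}}$ for $J\ne\emptyset$. So the slope fields correspond to the functions $c$ with $c(z)\in M_{\supp z}$ for all $z$. Exactly $\prod_{j\in J}(n_j-1)$ elements have support $J$, and the formula follows.
\end{proof}

\begin{prop}\label{prop:orb}
Let $G=G(P,\C,M)$ and $y\in\wh H_D$. The $G_0$-orbit of $y$ is
$$\{z\in\wh H_D\mid\theta_D(z)\in\pi_D(M)\,\theta_D(y)\}.$$
\end{prop}

\begin{proof}
The orbit is contained in this set by \eqref{eq:theta}. Conversely, let $z$ be in the set. Replacing $y$ by a suitable $\varphi_m(y)$, $m\in M$, we may assume that $z-y\in H_{D\setminus T(D)}$. We choose the data of Lemma~\ref{lem:N} so that
$$\sigma_{i,0}(0)=0,\quad\sigma_{i,y}(y_i)=z_i,\qquad\gamma_i(0)=0,\quad\gamma_i(y)=(z-y)_i.$$
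This is possible at every node. If $i\in R(D)$, then $i\ll j$ for some $j$ with $y_j\ne0$, so the choices at $0$ and at $y$ are independent. If $i\notin R(D)$ is linear, then $i\notin D\setminus T(D)$, so $(z-y)_i=0$. If $i\notin R(D)$ is free, then either $i\notin D$ and $y_i=z_i=0$, or $i$ is maximal in $D$ and $y_i,z_i\ne0$. The resulting $f\in N$ satisfies $f(0)=0$ and $f(y)=z$, as is seen by determining the coordinates from the top down.
\end{proof}

\section{From S-rings to admissible triples and back}

\begin{prop}\label{prop:exist}
For every S-ring $\A$ over $\Z_n$ there is an admissible triple with $\aut(\A)=G(P,\C,M)$.
\end{prop}

\begin{proof}
Let $G=\aut(\A)$, and let $P$ be the poset of $\A$, so that $G\le W(P)$. For each basic set $X$ fix a standard decomposition, and write $E^X,O^X$ for its $E,O$. For a prime $p$ dividing $|E^X|$ we have $E^X_p=H_U/H_L$ with ideals $L\subseteq U$. By Lemma~\ref{lem:std}(a), all intermediate subgroups are $\A$-subgroups. Hence all nodes of $B_{X,p}=U\setminus L$ have weight $p$, and $B_{X,p}$ is a segment. Let $\C$ consist of the maximal segments among the $B_{X,p}$. By Lemma~\ref{lem:std}(b), applied to the permutations $f_x$, every $f\in G$ is affine on all members of $\C$.

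For $m\in\Lambda$ let $m^X$ be the unit modulo $|E^X|$ which reduces to $m_{B_{X,p}}$ for every $p$. Define
$$M=\{m\in\Lambda\mid m^XO^X=O^X\text{ for all basic sets }X\}.$$
Let $f\in W(P)$ be affine on all members of $\C$. Then $f_x$ acts on $\sg X/\rad X$, which is the direct sum of the $E^X_p$ and the $F_t$. It fixes $0$ and preserves congruence modulo any sum of these summands, so it acts on each summand separately. It therefore multiplies $E^X$ by $(\partial f(x))^X$ and preserves every $F_t^\#$. Consequently, $f_x(X)=X$ for all $X$ if and only if $\partial f(x)\in M$. This proves that $G=G(P,\C,M)$.

Let $m$ satisfy the hypothesis of (M1). By Proposition~\ref{prop:orb}, the stabilizers of $0$ in $G$ and in $G(P,\C,\sg{M,m})$ have the same orbits. As $G$ is $2$-closed, the two groups coincide. So $\varphi_m\in G$, that is, $m\in M$.

Finally, let $C=B_{X,p}\in\C$. As $\kappa$ runs over $K_C$, the unit $\kappa^X$ runs over all units congruent to $1$ modulo $|E^X|/p$. Here the congruences defining $\Lambda$ impose no restriction, since $C\cap C'\subsetneq C$ for $C'\ne C$. So (M2) follows from Lemma~\ref{lem:std}(c).
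\end{proof}

\begin{prop}\label{prop:closed}
If $(P,\C,M)$ is admissible, then $G=G(P,\C,M)$ is $2$-closed.
\end{prop}

\begin{proof}
Let $\A$ be the transitivity module of $G$. Every $H_D$ is an $\A$-subgroup, so $G^{(2)}=\aut(\A)\le W(P)$. The main point is to show that the elements of $\aut(\A)$ are affine on each $C\in\C$.

Let $p$ be the weight of the nodes of $C$. By (M2) there is $\kappa\in K_C\setminus M$, and by (M1) there is an ideal $D$ with $\pi_D(\kappa)\notin\pi_D(M)$. Since $\kappa_B=1$ for every linear segment $B\ne C$, the segment $C$ is one of the sets $B_j$ of Lemma~\ref{lem:top}. Choose $u\in\Z_n^*$ congruent to $\kappa_C$ modulo $n_C$ and to $1$ modulo the $p'$-part of $n$. Then $u$ reduces to $\pi_D(\kappa)$. Let $X$ be the $G_0$-orbit of a generator of $H_D$. Proposition~\ref{prop:orb} gives $uX\ne X$.

Take a standard decomposition for $X$. The unit $u$ preserves every $F_t^\#$, so it acts nontrivially on $E$, and hence on $E_p$. As $u\equiv1\pmod{n_C/p}$, it follows that $n_C$ divides $|E_p|$. Thus $H_D/H_{D\setminus C}$, the quotient of order $n_C$ of the cyclic group $H_D=\sg X$, is a quotient of $\sg X/\rad X$, and the Sylow subgroup $E_p$ maps onto it. By Lemma~\ref{lem:std}(b), $\aut(\A)_0$ acts on this quotient by multiplications. So every $f\in\aut(\A)$ is affine on $C$.

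For such an $f$ and any $x$, the permutation $f_x$ preserves the orbits of $G_0$. Recall that $\theta_D(y)$ is a generator for $y\in\wh H_D$. So \eqref{eq:theta} and Proposition~\ref{prop:orb} give $\pi_D(\partial f(x))\in\pi_D(M)$ for all $D$. By (M1), $\partial f(x)\in M$, and $f\in G$.
\end{proof}

\section{Reading the triple from the graph}

We recover the triple by testing a short list of permutations which depends only on $n$. Let $a=(p,k)$ and $b=(q,l)$ be positions.
\begin{itemize}
\item If $p\ne q$, or $p=q$ and $k>l$, let $t_{ab}$ add $\eps_a$ to the elements of the subgroup $q^{l+1}\Z_n$ and fix all other elements. Since $\eps_a\in q^{l+1}\Z_n$, this is a permutation. It is an automorphism of $\cay(\Z_n,S)$ exactly when $S\setminus q^{l+1}\Z_n$ is invariant under adding $\eps_a$.
\item If $p=q$ and $l=k+1$, let $t_{ab}$ interchange the digits at $a$ and $b$.
\end{itemize}
For other pairs $t_{ab}$ is not defined. Further, let $r_a$ multiply the digit at $a$, modulo $p$, by a fixed primitive root, and leave the other digits unchanged.

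\begin{lem}\label{lem:elem}
Let $i\preceq j$, and let $t\in\sym(\Z_n)$ be such that $t(x)-x$ lies in $H_{\dn i}$ and depends only on $x_{\up j}$. Then $t\in W(P)$, and $t$ has slope $1$ everywhere on each segment which does not contain both $i$ and $j$.
\end{lem}

\begin{proof}
Let $U$ be an ideal and $y\in H_U$. If $j\notin U$, then $t_x(y)=y$. If $j\in U$, then $t_x(y)-y\in H_{\dn i}\le H_U$. So $t\in W(P)$. Now let $U=\dn C$ for a segment $C$ as in the statement, and suppose that $j\in U$. Then $i\notin C$, since otherwise convexity would give $j\in C$. Hence $H_{\dn i}\le H_{U\setminus C}$, and the slope is $1$.
\end{proof}

\begin{lem}\label{lem:test}
Let $G=G(P,\C,M)$ for an admissible triple. Suppose that $t_{ab}$ is defined, and put $i=\nu(a)$, $j=\nu(b)$. Then $t_{ab}\in G$ if and only if $i=j$ or $i\ll j$.
\end{lem}

\begin{proof}
Put $t=t_{ab}$. For a digit interchange we always have $j\preceq i$. With this in mind, for both kinds of $t$ the hypothesis of Lemma~\ref{lem:elem} holds whenever $i\preceq j$. If $i\ll j$, no member of $\C$ contains both nodes. The same is true if $i=j$, because then $n_i$ is composite. In these cases $t\in N\le G$.

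Conversely, let $t\in G$. Then $t(\eps_b)-t(0)\in H_{\dn j}$. This element is $\eps_b-\eps_a$ or $\eps_a$, so $\eps_a\in H_{\dn j}$ and $i\preceq j$. Suppose that $i\prec j$ and that some $C\in\C$ contains both nodes. Then $p=q$, and $C$ occupies positions $(p,\alpha),\dots,(p,\beta-1)$ with $\alpha\le l<k<\beta$. For $m=\partial_Ct(0)$ and $y\in\sg{\eps_{(p,\alpha)}}$ we have, modulo $p^\beta$,
$$(m-1)y\equiv t(y)-t(0)-y\equiv\begin{cases}0&\text{if }p^{l+1}\mid y,\\-p^k&\text{otherwise.}\end{cases}$$
So multiplication by $m-1$ on $p^\alpha\Z/p^\beta\Z$ has image $\{0,-p^k\}$ and kernel $p^{l+1}\Z/p^\beta\Z$. This forces $p=2$, $k=\beta-1$, $l=\alpha$ and $m=1+n_C/2$. In particular, $i$ and $j$ are the ends of $C$, so no other member of $\C$ contains both. By Lemma~\ref{lem:elem}, the element $\partial t(0)\in M$ generates $K_C$, contrary to (M2).
\end{proof}

\begin{thm}\label{thm:read}
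Let $G=\aut(\cay(\Z_n,S))=G(P,\C,M)$, where the triple is admissible. Draw an arrow $a\to b$ between positions whenever $t_{ab}$ is defined and lies in $G$, and also draw all arrows $(p,k+1)\to(p,k)$.
\begin{enumerate}[(i)]
\item $\nu(a)\preceq\nu(b)$ if and only if $b$ is reachable from $a$. So the nodes of $P$ are the strongly connected components, and the weight of a node is the product of the primes of its positions.
\item If $\nu(a)\prec\nu(b)$, then $t_{ab}$ is defined, and $\nu(a)\ll\nu(b)$ if and only if $t_{ab}\in G$. The members of $\C$ with at least two nodes are the maximal sets among the intervals $\{h\mid i\preceq h\preceq j\}$ for which $i\prec j$ but not $i\ll j$.
\item Let $i=\nu(a)$ have prime weight and lie in none of these intervals. Then $\{i\}\in\C$ if and only if $r_a\notin G$.
\item $M=\{m\in\Lambda\mid\varphi_m(S)=S\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:test}, $a\to b$ implies $\nu(a)\preceq\nu(b)$. Conversely, let $\nu(a)\preceq\nu(b)$, with $a=(p,k)$ and $b=(q,l)$. If $p\ne q$, then $\nu(a)=\nu(b)$ or $\nu(a)\ll\nu(b)$, so $a\to b$. If $p=q$ and $k\ge l$, use the arrows of the second kind. If $p=q$ and $k<l$, then all positions from $a$ to $b$ belong to one node, and the digit interchanges give a path.

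(ii) If $\nu(a)\prec\nu(b)$ and $p=q$, then $k>l$, so $t_{ab}$ is always defined. The rest follows from Lemma~\ref{lem:test} and the definition of $\ll$.

(iii) By Lemma~\ref{lem:elem} with $i=j$, the permutation $r_a$ lies in $W(P)$ and has slope $1$ on every member of $\C$ other than $\{i\}$. If $i$ is free, then $r_a\in G$. If $\{i\}\in\C$, then $\partial r_a(0)$ generates $K_{\{i\}}$, so $r_a\notin G$ by (M2).

(iv) If $m\in M$, then $\varphi_m\in G_0$ preserves $S$. Conversely, let $f=\varphi_m$ preserve $S$. By \eqref{eq:theta} and Proposition~\ref{prop:orb}, the elements $f_x(y)$ and $f(y)$ lie in one $N_0$-orbit for all $x,y$. As $S$ is a union of $N_0$-orbits, $f_x(S)=S$ for all $x$. So $f\in G$, and $m\in M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The equivalence (i)$\Leftrightarrow$(ii) is part of Corollary~\ref{cor:step1}. By the same corollary, a group as in (ii) is the automorphism group of an S-ring, so (ii)$\Rightarrow$(iii) follows from Proposition~\ref{prop:exist}. The implication (iii)$\Rightarrow$(ii) is Proposition~\ref{prop:closed}. Fix $S$ as in (i). Theorem~\ref{thm:read} expresses any admissible triple for $G$ in terms of $S$ alone, and this proves uniqueness.

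Multiplication by $u\in\Z_n^*$ lies in $W(P)$ and has slope $u$ on every segment. So $uS=S$ if and only if the multiplier $(u\bmod n_C)_{C\in\C}$ belongs to $M$. The case $u=-1$ gives the assertion on undirected graphs.

A circulant graph is rational if and only if $uS=S$ for all $u\in\Z_n^*$ (see \cite{BriM79} and \cite[Section 4]{KliK}). This certainly holds if $\C=\emptyset$. Conversely, if it holds, then $\pi_D(M)=\Z^*_{n_{T(D)}}$ for all $D$. Then $M=\Lambda$ by (M1), and $\C=\emptyset$ by (M2). \qed

\section{Miscellany}

\subsection{Enumeration of the groups.}
Muzychuk \cite{Muz94} proved that isomorphic S-rings over $\Z_n$ coincide. Two permutation isomorphic groups containing the translations have isomorphic transitivity modules, so they are equal if both are $2$-closed. Theorem~\ref{thm:main} thus gives the following.

\begin{cor}
Up to permutation isomorphism, the automorphism groups of circulant graphs of order $n$ are in bijection with the isomorphism classes of admissible triples of degree $n$. The groups of undirected graphs correspond to the triples with $-1\in M$.
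\end{cor}

\subsection{Tournaments.}
Lemma~\ref{lem:parity} leaves enough freedom to choose $S$ antisymmetric.

\begin{prop}
A group $G\le\sym(\Z_n)$ containing the translations is the automorphism group of a tournament if and only if it is $2$-closed and has odd order.
\end{prop}

\begin{proof}
An automorphism of a tournament cannot interchange two vertices, so the conditions are necessary. Assume that they hold, and use the notation of Section~3 for the transitivity module of $G$.

Let $D\ne\emptyset$. A quotient $Y$ of $\Z_n^*$ permutes the conjugates of $X_D$ regularly. Since $|G|$ is odd, $-X_D\ne X_D$, so $-1\ne1$ in $Y$. Write $Y=Y'\times Y''$, where $|Y'|$ is odd and $Y''$ is a $2$-group. Choose a transversal $Z$ of $\{\pm1\}$ in $Y''$ with $-1\in Z$, and put $\Theta_D=(Y'Z\setminus\{-1\})\cup\{1\}$. This is a transversal of $\{\pm1\}$ in $Y$, and $\Theta_D\cap Y'=\{1\}$. The set
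$$S=\bigcup_{D\ne\emptyset}(-1)^{|D|+1}\Theta_DX_D$$
defines a tournament and satisfies the hypothesis of Lemma~\ref{lem:parity}. Hence $G'=\aut(\cay(\Z_n,S))$ has odd order and contains $G$, and $G'_0$ preserves every $\wh H_D$ and every $\Theta_DX_D$.

The $G'_0$-orbit of $\xi_D$ is therefore $Y_0X_D$ with $Y_0\subseteq\Theta_D$. By Theorem~\ref{thm:SM}(i), $Y_0$ is the stabilizer of this orbit in $Y$, hence a subgroup. The orbit has odd length, so $Y_0\subseteq Y'\cap\Theta_D=\{1\}$. Thus $X_D$ and its conjugates are orbits of $G'_0$, and $G'\le G^{(2)}=G$.
\end{proof}

\subsection{Other regular subgroups.}
Among nilpotent groups, the equivalence of (i) and (ii) in Theorem~\ref{thm:main} cannot be extended.

\begin{prop}
Let $H$ be a finite nilpotent group. Every $2$-closed subgroup of $\sym(H)$ containing the regular representation of $H$ is the automorphism group of a graph if and only if $H$ is cyclic.
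\end{prop}

\begin{proof}
The cyclic case is Corollary~\ref{cor:step1}. Otherwise $H$ has a quotient $H/K\cong\Z_p\times\Z_p$. Let $G$ consist of all permutations which preserve the partition into $K$-cosets and induce an element of $S_p\times S_p$ on the quotient. It is the automorphism group of three equivalence relations, so it is $2$-closed.

In a $G$-invariant graph, the cosets are all complete or all empty. Adjacency between distinct cosets is given by a union of the relations ``same row'', ``same column'' and ``neither''. Up to complement, such a union is empty or is one of the three relations. The first two admit $S_p\wr S_p$, and the third admits the interchange of coordinates. In each case there is an automorphism outside $S_p\times S_p$, and it lifts to an automorphism of the graph outside $G$.
\end{proof}

\section{Historical notes}

\subsection{The automorphism problem.}
Alspach \cite{Als73} treated prime order. Klin and P\"oschel \cite{KliP81} brought S-rings into the problem, and references for the prime power case are collected in \cite[Section 12]{KliK}. Dobson and Morris \cite{DobM05} treated square-free order. Their algorithm for that case, reported in \cite{Mor}, already tests multipliers and partial translations like our $t_{ab}$. Ponomarenko's algorithm \cite{Pon06} computes generators for any given circulant. We know of no earlier nonrecursive list of the groups, or formula for their orders, valid for all $n$.

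\subsection{S-rings over $\Z_n$.}
The structure of basic sets was studied by Muzychuk \cite{Muz93,Muz94}, and Lemma~\ref{lem:xi} is in the spirit of that work. The recursive classification of S-rings is due to Leung and Man \cite{LeuM96,LeuM98}. Evdokimov and Ponomarenko refined it in \cite{EvdP02}, and in \cite{EvdP12} expressed the automorphism group of a decomposable S-ring through the groups it induces on a subgroup and a quotient. Theorem~\ref{thm:gen} extends \cite[Proposition 5.3]{KliK}, where the rational case is proved by induction.

\subsection{Multipliers.}
For a constant slope field, \eqref{eq:phi} is a generalized multiplier function as in Muzychuk's solution of the isomorphism problem \cite{Muz04}. The relation $\ll$ between nodes of equal prime weight plays the role of his keys.

The closest predecessor of Sections~4--6 is \cite{EvdP16}. It deals with S-rings having no rank $2$ section of composite order, and describes the orbits of $\aut(\A)_0$ by means of a coset S-ring and compatible families of automorphisms of sections. Our groups $N$ and $M$ are modelled on these two ingredients. What is added here is the parametrization by admissible triples, the uniform treatment of free nodes, and the slopes which vary from point to point. The last are needed to obtain the whole group and not only its orbits on pairs.

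\end{document}
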